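# On the Optimality of the Maddah-Ali–Niesen Tradeoff among All Codes for Linear Demands, with and without Offline Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coded caching trades storage at the users for load on a shared link. The tradeoff of Maddah-Ali and Niesen (MAN) is optimal under uncoded placement. For unrestricted codes it is only known to be within a factor of about two of optimal, and for large libraries it has been proved optimal at all memory sizes only with at most five users. This paper closes the gap for every number of users when demands are linear and the library is large compared with the file length.

Specifically, suppose that each user may request a sum of at most $L$ files, where $L$ depends only on the number of active users, the field characteristic and a tolerance $\epsilon$. If the number of files exceeds a constant times the squared file length, then no code beats the MAN load by more than $\epsilon$. Placement, delivery and decoding may all be nonlinear and may mix files arbitrarily. In this regime the result determines the optimal tradeoff of scalar linear function retrieval, and shows that it does not depend on the number of offline users. Single-file demands, and the regime in which the file length grows first, remain open.

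**Index Terms.** Coded caching; scalar linear function retrieval; offline users; nonlinear codes; converse bound; polynomial Freiman–Ruzsa theorem.

## I. Introduction

In the model of Maddah-Ali and Niesen [1], a server fills the caches of its users before their demands are known, and later serves all demands with one broadcast. The basic question is whether any code needs less load than the MAN scheme.

Under uncoded placement the answer is no, provided there are at least as many files as users [2], [3]. Coded placement helps when there are few files [5], [6], but no gain is known for large libraries. The converse of Yu, Maddah-Ali and Avestimehr [4] holds for all codes and is within a factor $2.00884$ of an achievable load. For large libraries it is tight at all memory sizes with up to five users, which extends the two-user result of Tian [7]. With many users and a small cached fraction, the factor tends to two.

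Wan, Sun, Ji, Tuninetti and Caire [8] introduced scalar linear function retrieval (SLFR), in which users request linear combinations of the files. They showed that the MAN load is still achievable, that it is optimal under uncoded placement, and that it is within the same factor of optimal in general.

Ma and Tuninetti [9] studied the *hotplug* model, in which only $A$ of the $K$ users turn out to be active. They asked whether the optimal load depends on $K$ at all, and listed exact optimality for linear demands among their goals. Tuninetti recently showed that offline users are costly under uncoded placement [10], whereas a coded placement attains the $A$-user MAN tradeoff for every $K$ [11]. For large libraries, what is missing in all these settings is a converse.

**This paper proves a matching converse for linear demands and any number of users, with no assumption on the structure of the code.**

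### A. Contributions

1. Theorem 3 shows that no code beats the MAN tradeoff by more than $\epsilon$ when users may request sums of a bounded number of files and $N\gg B^2$. Here $N$ is the number of files and $B$ is the file length. To our knowledge, this is the first converse for unrestricted codes that is asymptotically tight at all memory sizes with more than five users.
2. Theorem 4 deduces the optimal SLFR tradeoff in this regime. It equals the MAN tradeoff of the active users, whatever the number of offline users.
3. The main new tool is a scaling inequality for the entropy of arbitrary functions of the library (Lemma 1). It replaces the linear structure that a general code lacks.

The theorems do not settle the original problem of [1]. They need demands with more than one term, and they let $N$ grow faster than $B$, whereas the usual definition lets $B\to\infty$ first. Section V-C shows where each hypothesis enters.

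Several ingredients are borrowed. Letting a user decode and then conditioning on the decoded data is standard [1], [4], [7]. Lemma 1 builds on the chain-rule proof of Han's inequality [16]. Lemma 2 combines the pinning argument of [15] with the polynomial Freiman–Ruzsa theorem [12], [13]. Lemma 3 is an interpolation argument in the style of [14].

### B. Paper Outline

Section II defines the model, and Section III recalls the results we use. Section IV states the main results, and Section V gives examples. Section VI concludes. The converse is proved in the Appendices.

### C. Notation Convention

We write $[n]=\{1,\dots,n\}$, and $Y_{\mathcal T}=(Y_i:i\in\mathcal T)$. The family of $t$-subsets of $\mathcal I$ is $\Omega^t_{\mathcal I}$, and $\mathbf e_n$ is the $n$-th unit row vector. The library $F$ is the matrix whose rows are the files, so a row vector $\mathbf d$ specifies the combination $\mathbf dF=\sum_n d_nF_n$.

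## II. Problem Formulation

An $(A,K,N)$ hotplug system with $L$-sparse demands is defined as follows.

- **Library.** The files $F_1,\dots,F_N$ are independent and uniform on $\mathbb F_q^B$, where $q$ is a power of a prime $p$.
- **Placement phase.** User $k\in[K]$ stores $Z_k$, an arbitrary function of $F$ taking at most $q^{MB}$ values, where $M\in[0,N]$.
- **Delivery phase.** A set $\mathcal I\in\Omega^A_{[K]}$ of users becomes active. Each $k\in\mathcal I$ announces a vector $\mathbf d_k\in\mathbb F_q^N$ with at most $L$ nonzero entries. The server broadcasts $X$, an arbitrary function of $(\mathcal I,\mathbf d_{\mathcal I},F)$ which, for each $(\mathcal I,\mathbf d_{\mathcal I})$, takes at most $q^{RB}$ values.
- **Decoding.** Each $k\in\mathcal I$ must recover $\mathbf d_kF$ from $(\mathcal I,\mathbf d_{\mathcal I},Z_k,X)$.

Let $R^\star(M)$ be the least load $R$ for the given $(A,K,N,L,B,q)$. The case $K=A$ has no offline users. The case $L=1$ is file retrieval, and $L=N$ is SLFR. For $q=2$, each user asks for the XOR of at most $L$ files.

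As in [8], the decoders know the demands. This only strengthens the converse. For fixed $A$, $K$ and $L$, including the demands in $X$ would cost $O(\log N)$ symbols, which is negligible when $B\gg\log N$.

## III. Known Results

### A. The MAN Tradeoff with Offline Users and Linear Demands

Let $R_{\rm MAN}(\mu)$, $\mu\in[0,1]$, be the piecewise linear function through the points $\big(\frac tA,\frac{A-t}{t+1}\big)$, $t=0,\dots,A$. It is convex, and

$$
R_{\rm MAN}(\mu)=\max_{t\in[A]}\left\{\frac{2A+1-t}{t+1}-\frac{A(A+1)}{t(t+1)}\,\mu\right\}. \tag{1}
$$

The next statement combines [8] and [11]. We include a short proof, which uses alternating forms in place of the Reed–Muller code of [11].

**Theorem 1 (Achievability).** *Let $e=\max\{1,\lceil\log_qK\rceil\}$. For all $L$, $N$ and $M$,*

$$R^\star(M)\le R_{\rm MAN}(M/N)+A2^Ae/B.$$

*Placement Phase.* Choose $v_1,\dots,v_K\in\mathbb F_{q^e}^A$ such that any $A$ of them form a basis, for example Vandermonde vectors. Fix $t$ and suppose first that $B=e\binom At$. Identify each file, $\mathbb F_q$-linearly, with an alternating $t$-linear form on $\mathbb F_{q^e}^A$. User $k$ stores $F_n(v_k,\cdot,\dots,\cdot)$ for every $n$. This takes $e\binom{A-1}{t-1}$ symbols per file, so $M=Nt/A$.

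*Delivery Phase.* For $\mathcal T\in\Omega^t_{\mathcal I}$, let $v_{\mathcal T}$ list the vectors indexed by $\mathcal T$ in increasing order. The server sends $\sum_{k\in\mathcal S}(\mathbf d_kF)(v_{\mathcal S\setminus\{k\}})$ for every $\mathcal S\in\Omega_{\mathcal I}^{t+1}$. The load is $(A-t)/(t+1)$.

*Correctness.* User $k$ knows $F_n(v_{\mathcal T})$ whenever $k\in\mathcal T$. It can therefore cancel all terms but its own, and it learns $(\mathbf d_kF)(v_{\mathcal T})$ for every $\mathcal T\in\Omega^t_{\mathcal I}$. These values determine $\mathbf d_kF$.

For general $B$ and $M$, use memory sharing between two adjacent values of $t$. Rounding leaves at most $2^Ae$ symbols per file, which are served by unicast. ∎

### B. The Polynomial Freiman–Ruzsa Theorem

For random variables $S,S'$ in an abelian group, the Ruzsa distance is

$$\mathrm d[S;S']=H(\tilde S-\tilde S')-\tfrac12H(S)-\tfrac12H(S'),$$

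where $\tilde S,\tilde S'$ are independent copies of $S,S'$. It is symmetric and satisfies the triangle inequality [13]. Let $\mathbf u_V$ be uniform on $V$.

**Theorem 2 (Gowers, Green, Manners and Tao [13, Theorem 1.3]; see [12] for $p=2$).** *There is a constant $\kappa=O(p^3)$ such that, for every $b$ and all random variables $S,S'$ in $\mathbb F_p^b$, some subspace $V$ satisfies*

$$\max\{\mathrm d[S;\mathbf u_V],\ \mathrm d[S';\mathbf u_V]\}\le\kappa\,\mathrm d[S;S'].$$

## IV. Main Results

**Theorem 3 (Converse for all codes).** *For every $A\ge1$, prime $p$ and $\epsilon\in(0,1]$, there are constants $L_0$ and $C$ with the following property. If $q$ is a power of $p$, $K\ge A$, $L\ge L_0$ and $N\ge C(B\log_2q)^2$, then*

$$
R^\star(M)\ \ge\ R_{\rm MAN}(M/N)-\epsilon\qquad\text{for all }M\in[0,N].
$$

*One may take $\log_2L_0=O(p^3A^{12}/\epsilon^3)$.*

**Remark 1 (Sketch of the converse).** The proof is in Appendix A. We track the uncertainty left in the library after observing many transmissions and many random linear combinations of the files. Users are added one at a time.

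When user $k$ is added, it decodes the whole library in $k$ stages. The terms involving $Z_k$ telescope to $H(Z_k)$, and what remains is an expression of the same kind for the first $k-1$ users. However, that expression refers to a library of which a fraction $1/k$ has been revealed. A cache that mixes files need not shrink when part of the library is revealed, so the induction cannot be applied directly. Lemma 1 restores the full library at exactly the proportional cost.

**Theorem 4 (Optimal tradeoff).** *Fix $q$, $A$ and $K\ge A$. If $L\to\infty$, $B\to\infty$ and $N/B^2\to\infty$, then*

$$
\sup_{M\in[0,N]}\big|R^\star(M)-R_{\rm MAN}(M/N)\big|\to0 .
$$

*In particular, this holds for SLFR, and the limit does not depend on $K$.*

*Proof.* Combine Theorems 1 and 3. ∎

**Remark 2 (Many users).** For $\mu=M/N\ge\mu_0>0$, the constants in Theorem 3 can be taken independent of $A$. Indeed, the MAN load for $A$ users is at most $(1-\mu)/\mu$ [4]. For $A'$ users it is at least

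$$\frac{A'(1-\mu)}{1+A'\mu}\ge\frac{1-\mu}{\mu}-\frac1{A'\mu^2}.$$

It therefore suffices to apply the theorem to at most $A'=\lceil1/(\epsilon\mu_0^2)\rceil$ of the active users, at the price of a second $\epsilon$.

**Remark 3 (Privacy and dense demands).** A randomized zero-error code becomes deterministic once its randomness is fixed. Hence Theorem 3 also bounds codes with demand privacy against colluding users. For full SLFR, Theorem 2 is not needed: the random demand in the proof can be taken uniform on $\mathbb F_p^N$, and Lemma 2 reduces to subadditivity.

## V. Examples

### A. The Argument for Two Users

We illustrate the proof with error terms omitted. Let $y_s(a,c)$ be the entropy of the library, in files, given $c$ random linear combinations and $a$ transmissions. In these transmissions the first $s$ users make independent random demands, and the other users draw their demands from short lists.

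User 1 decodes the library from $N$ transmissions, so $y_1(N,0)\le M$. User 2 decodes it in two stages, which gives

$$y_2(N/2,0)+y_2(N,N/2)\le y_1(N/2,N/2)+M.$$

The scaling inequality gives $y_1(N/2,N/2)\le\frac12y_1(N,0)\le M/2$.

Now use $y_2(a,c)\ge\max\{0,N-aR-c\}$. We obtain $R+3M/N\ge2$ and $R+M/N\ge1$, the two segments of the MAN tradeoff.

### B. Six Users

For $A=6$ and large $N$, the bounds of [4] leave a gap on $1/6<M/N<1/3$. On this interval, [4, Theorem 4] gives $3R+24M/N\ge11$ in the limit. Under the hypotheses of Theorem 3 we obtain

$$3R+21M/N\ge11-3\epsilon,$$

which is tight up to the term $3\epsilon$.

### C. Where the Hypotheses Enter

Lemma 1 below fails if either hypothesis is dropped.

- Suppose that single files replace the random combinations, and let each $Y_i$ be a random file.
- Alternatively, suppose that $B\gg N$, and let each $Y_i$ consist of $B/N$ random columns of $F$.

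In both cases the residual entropy is about $(N-c)e^{-a/N}$. For $c=0$ and $c'=(1-\lambda)N$, the lemma would require $e^{-\lambda a/N}\le e^{-a/N}$ up to a vanishing error, which is false for $a=N$ and $0<\lambda<1$. These examples limit the method. They are not codes that beat the MAN tradeoff.

## VI. Conclusion

For sparse linear demands and libraries with $N\gg B^2$, the MAN tradeoff is asymptotically optimal among all codes, for any number of active and offline users. The factor-two gap disappears in this regime, and the question of Ma and Tuninetti has the answer they anticipated. It remains open whether the same holds for $L=1$, or when $B\to\infty$ before $N$.

## Appendix A: Proof of Theorem 3

*Normalization.* Fix $\mathcal I=[A]$. We may assume $R\le A$, since $R_{\rm MAN}\le A$. Put

$$Q=\lceil24A^4/\epsilon\rceil,\qquad J=\lceil8(\kappa+1)Q^3\rceil,\qquad L_0=2^J.$$

It suffices to treat $L=L_0$.

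We only use demands with entries in $\mathbb F_p$. We can thus regard $F$ as a uniform $N\times b$ matrix over $\mathbb F_p$, where $b=B\log_pq$. Let $\omega=p^b$. **From now on, logarithms and entropies are in base $\omega$.** Thus $H(F)=N$, $H(Z_k)\le M$, and each transmission takes at most $\omega^R\le\omega^A$ values. For a subspace $V\subseteq\mathbb F_p^b$, write $\nu(V)=\dim V/b$.

The notation $o(\cdot)$ refers to $N/b^2\to\infty$ with $A,p,\epsilon$ fixed, uniformly over all codes. Setting fewer than $A!\,Q^2$ files to zero changes $M/N$ by $o(1)$. We may therefore assume that $A!\,Q^2$ divides $N$.

*Random observations.* We use the following objects.

- A *sparse demand* is $\mathbf D=\mathbf e_{n_1}+\dots+\mathbf e_{n_L}$, with independent uniform indices.
- A *dense combination* is $\mathbf gF$, with $\mathbf g$ uniform on $\mathbb F_p^N$. Let $G_c$ consist of $c$ independent dense combinations. No user is required to decode these.
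- Each user receives a *list* of $m=\lceil\sqrt N\rceil$ independent sparse demands.
- In a *transmission of type $s$*, users $1,\dots,s$ make new independent sparse demands. Every other user requests a uniformly chosen entry of its list. Given the lists, different transmissions use independent demands.

All these random choices are independent of $F$. We call them the *design*. **Every entropy is conditioned on the design.** Define

$$y_s(a,c)=H(F\mid a\text{ transmissions of type }s,\ G_c).$$

We need three lemmas, which are proved in Appendices B–D.

**Lemma 1 (Scaling).** *Let $Y_1,\dots,Y_a$, with $a\le N$, be arbitrary functions of $F$, each taking at most $\omega^A$ values. Let $\mathcal T\subseteq[a]$ contain each index independently with probability $\lambda$, as part of the design. If $c'\ge(1-\lambda)N+\lambda c$, then*

$$H(F\mid Y_{\mathcal T},G_{c'})\le\lambda\,H(F\mid Y_{[a]},G_c)+o(N).$$

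**Lemma 2 (Sparse and dense combinations).** *If $N/b^2$ is large enough, then every function $U$ of $F$ and every integer $\rho\le N$ satisfy*

$$H(G_\rho\mid U)\le\rho\,H(\mathbf DF\mid U)+N/Q^3 .$$

For a fixed user $k$, call transmissions of type $k$ *fresh*, and those of type $k-1$ *listed*. They differ only in how the demand of user $k$ is drawn. Let $U(i,a,c)$ consist of $i$ fresh transmissions, $a$ listed transmissions, and $G_c$.

**Lemma 3 (Replacement).** *There is $\Delta=6AN/Q+o(N)$ such that, for all integers $0\le i_0,a_0,c_0,n\le N$,*

$$H(F\mid U(i_0+n,a_0,c_0))\le H(F\mid U(i_0,a_0+n,c_0))+\Delta, \tag{2}$$

$$H(F\mid Z_k,U(i_0+n,a_0,c_0))\le H(F\mid Z_k,U(i_0,a_0+n,c_0+n))+\Delta. \tag{3}$$

*Adding one user.* Fix $k\in[A]$ and put $u=N/k$. For $0\le i\le k$, define

$$\alpha_i=H(F\mid U(0,iu,iu))=y_{k-1}(iu,iu),\qquad \beta_i=H(F\mid Z_k,U(0,iu,iu)).$$

For $i\in[k]$, let $U_i=U(u,(i-1)u,(i-1)u)$. Since $Z_k$ is a function of $F$, inequality (2) gives

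$$y_k(iu,(i-1)u)\le H(F\mid U_i)+\Delta=H(Z_k\mid U_i)+H(F\mid Z_k,U_i)+\Delta .$$

Dropping the fresh transmissions from the conditioning shows that $H(Z_k\mid U_i)\le\alpha_{i-1}-\beta_{i-1}$. By (3), $H(F\mid Z_k,U_i)\le\beta_i+\Delta$. Summing over $i$, the $\beta$ terms telescope:

$$\sum_{i=1}^ky_k(iu,(i-1)u)\le(\alpha_0-\beta_0)+\beta_k+\sum_{i=1}^{k-1}\alpha_i+2k\Delta. \tag{4}$$

Here $\alpha_0-\beta_0=H(Z_k)\le M$. Also $\beta_k\le H(F\mid G_N)$, which is the expected corank of a uniform $N\times N$ matrix over $\mathbb F_p$. The kernel of such a matrix has expected size less than $2$, so $\beta_k\le1$ by Jensen's inequality.

*Rescaling.* For $k\ge2$, put $u'=N/(k-1)$ and $\lambda=(k-1)/k$. Fix $i\in[k-1]$. Apply Lemma 1 to $iu'$ transmissions of type $k-1$, for each realization of their demands, with

$$c=(i-1)u',\qquad c'=(1-\lambda)N+\lambda c=iu.$$

The retained transmissions are again of type $k-1$. Their number has mean $iu$ and standard deviation at most $\sqrt N$, and each changes the entropy by at most $A$. Hence

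$$\alpha_i\le\frac{k-1}{k}\,y_{k-1}(iu',(i-1)u')+o(N). \tag{5}$$

*Induction.* Set $\Phi_0=0$ and

$$\Phi_k=k\sum_{i=1}^k y_k\big(iN/k,\,(i-1)N/k\big).$$

By (4) and (5), $\Phi_k\le\Phi_{k-1}+kM+2k^2\Delta+o(N)$. Therefore

$$\Phi_A\le\frac{A(A+1)}2M+\frac{12A^4}{Q}N+o(N). \tag{6}$$

On the other hand, $y_A(a,c)\ge\max\{0,N-aR-c\}$. Keeping the first $t$ terms of $\Phi_A$ gives

$$\Phi_A\ge N\sum_{i=1}^t(A+1-i-iR)=N\left(\frac{t(2A+1-t)}2-\frac{t(t+1)}2R\right). \tag{7}$$

Comparing (6) and (7), for every $t\in[A]$,

$$R\ge\frac{2A+1-t}{t+1}-\frac{A(A+1)}{t(t+1)}\frac MN-\frac{12A^4}Q-o(1).$$

We have $12A^4/Q\le\epsilon/2$. The $o(1)$ term is at most $\epsilon/2$ once $N/b^2$ is large enough. The theorem follows from (1). ∎

## Appendix B: Proof of Lemma 1

Let $\mathcal V$ be the set of subspaces of $\mathbb F_p^b$. Each is the row space of a $b\times b$ matrix, so $|\mathcal V|\le p^{b^2}=\omega^b$.

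For libraries $x,x'$, write $x\equiv_Vx'$ if every row of $x-x'$ lies in $V$. Each equivalence class has $\omega^{N\nu(V)}$ elements. With $Y=Y_{[a]}$, define

$$n_V(x)=\big|\{x'\equiv_Vx:\ Y(x')=Y(x)\}\big|,\qquad f(x)=\max_{V\in\mathcal V}\big[\log n_V(x)-c\,\nu(V)\big].$$

It suffices to prove

$$\mathbb Ef(F)\le H(F\mid Y,G_c)+b, \tag{8}$$

$$H(F\mid Y_{\mathcal T},G_{c'})\le\lambda\,\mathbb Ef(F)+o(N). \tag{9}$$

*Proof of (8).* Fix the coefficients of $G_c$. Let $r(x)$ be the number of libraries that agree with $x$ on $(Y,G_c)$, so that $H(F\mid Y,G_c)=\mathbb E\log r(F)$.

For fixed $V$, consider a set of libraries with a common $\equiv_V$-class and a common value of $Y$. The map $G_c$ splits this set into at most $\omega^{c\nu(V)}$ parts. For $x$ in any part, $r(x)$ is at least the size of that part. Summing over the set, and then over all such sets, gives

$$\mathbb E\big[n_V(F)\,\omega^{-c\nu(V)}/r(F)\big]\le1.$$

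Sum over $V$ and apply Jensen's inequality. This yields $\mathbb E[f(F)-\log r(F)]\le\log|\mathcal V|\le b$, which is (8).

*A length function for each subspace.* Fix $V$ and an $\equiv_V$-class. Let $\pi_i(\cdot\mid y_1,\dots,y_{i-1})$ be the conditional law of $Y_i$ under the uniform distribution on that class. Let $\tilde\pi_i$ be the mixture of $\pi_i$, with weight $1-1/N$, and the uniform law on the range of $Y_i$, with weight $1/N$. For $x$ in the class, put

$$\iota_i^V(x)=-\log\tilde\pi_i\big(Y_i(x)\mid Y_1(x),\dots,Y_{i-1}(x)\big).$$

Then $0\le\iota_i^V(x)\le\Gamma:=A+\log N$. The product of the unsmoothed probabilities is $n_V(x)\,\omega^{-N\nu(V)}$. Since $a\le N$ and $N\ge2$,

$$\sum_{i=1}^a\iota_i^V(x)\le N\nu(V)-\log n_V(x)+2. \tag{10}$$

Define

$$\ell_V(x,\mathcal T)=\log n_V(x)+\sum_{i\notin\mathcal T}\iota^V_i(x).$$

Within any one class, and for any fixed value of $Y_{\mathcal T}$,

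$$\sum_{x}\omega^{-\ell_V(x,\mathcal T)}\le1. \tag{11}$$

To see this, first sum over libraries with the same $Y$, which cancels the factor $1/n_V$. Then sum out the coordinates $y_i$, $i\notin\mathcal T$, from last to first.

*Counting with dense combinations.* Put

$$\Lambda(x,\mathcal T)=\max_V\big[\ell_V(x,\mathcal T)-c'\nu(V)\big].$$

Let $\mathcal C(x)$ be the set of libraries that agree with $x$ on $(Y_{\mathcal T},G_{c'})$. If $x-x'$ has row space exactly $V$, then $x$ and $x'$ agree on $G_{c'}$ with probability $\omega^{-c'\nu(V)}$. Fix $x$ and $\mathcal T$, group the libraries $x'$ by this row space, and average over the coefficients of $G_{c'}$. By (11),

$$\mathbb E\sum_{x'\in\mathcal C(x)}\omega^{-\Lambda(x',\mathcal T)}\le\sum_V\ \sum_{\substack{x'\equiv_Vx\\ Y_{\mathcal T}(x')=Y_{\mathcal T}(x)}}\omega^{-\ell_V(x',\mathcal T)}\le|\mathcal V|.$$

For any finite set $\mathcal C$, Jensen's inequality shows that $\log|\mathcal C|$ is at most the average of $\Lambda$ over $\mathcal C$ plus $\log\sum_{\mathcal C}\omega^{-\Lambda}$. Given the observations, $F$ is uniform on $\mathcal C(F)$. One more use of Jensen's inequality gives

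$$H(F\mid Y_{\mathcal T},G_{c'})\le\mathbb E\Lambda(F,\mathcal T)+b. \tag{12}$$

*Proof of (9).* Let

$$\xi_V(x,\mathcal T)=\sum_{i=1}^a\big(\lambda-\mathbf 1\{i\in\mathcal T\}\big)\iota_i^V(x).$$

By (10) and $c'\ge(1-\lambda)N+\lambda c$,

$$\ell_V(x,\mathcal T)-c'\nu(V)\le\lambda\big[\log n_V(x)-c\,\nu(V)\big]+\xi_V(x,\mathcal T)+2.$$

Hence $\Lambda\le\lambda f+\max_V\xi_V+2$.

For fixed $x$, each $\xi_V$ is a sum of at most $N$ independent centered terms, each with a range of length at most $\Gamma$. Hoeffding's lemma and the maximal inequality for sub-Gaussian variables give

$$\mathbb E\max_V\xi_V\le\Gamma\sqrt{\tfrac12N\ln|\mathcal V|}\le(Ab+\log_pN)\sqrt{N\ln p}=o(N).$$

This is the step that requires $N\gg b^2$. Together with (12), it proves (9). ∎

## Appendix C: Proof of Lemma 2

*Making $L$ random files nearly independent.* Add independent uniform indices $I_1,I_2,\dots$ to the design, and put

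$$\psi(r)=H(F_{I_{r+1}}\mid U,F_{I_1},\dots,F_{I_r}).$$

This sequence is nonincreasing and lies in $[0,1]$. Let $m'=\lceil\sqrt{Nb}\rceil$. Some $r\in\{0,L,\dots,(m'-1)L\}$ satisfies $\psi(r)-\psi(r+L)\le1/m'$. Note that $r=o(N)$.

Let $U'=(U,F_{I_1},\dots,F_{I_r})$, with these $r$ indices included in its value. Given $U'=u$, let $P_n^u$ be the law of $F_n$.

Compare the conditional law of $(F_{I_{r+1}},\dots,F_{I_{r+L}})$ with the product of its marginals. The average relative entropy between them is

$$L\psi(r)-\sum_{i=0}^{L-1}\psi(r+i)\le L/m'.$$

In nats, this is at most $Lb\ln p/m'=o(1)$. By Pinsker's inequality, their average total variation distance is $o(1)$.

For $\mathbf n\in[N]^w$, let $\Sigma_{\mathbf n}$ be a sum of independent variables with laws $P^u_{n_1},\dots,P^u_{n_w}$. Let $g_u(w)$ be the average of $H(\Sigma_{\mathbf n})$ over $\mathbf n$.

Two laws on $\omega$ points at total variation distance $\tau$ have entropies within $\tau+h_2(\tau)$ of each other, where $h_2$ is the binary entropy in bits. Apply this to the sum of the $L$ files and average, using the concavity of $h_2$:

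$$\mathbb E\,g_{U'}(L)\le H(\mathbf DF\mid U')+o(1)\le H(\mathbf DF\mid U)+o(1). \tag{13}$$

*Finding a subspace.* Fix $u$. The function $g_u$ is nondecreasing and lies in $[0,1]$. Hence some $w\in\{1,2,4,\dots,2^{J-1}\}$ satisfies $g_u(2w)-g_u(w)\le1/J$. For independent uniform $\mathbf n,\mathbf n'\in[N]^w$, this says

$$\mathbb E\,\mathrm d[\Sigma_{\mathbf n};-\Sigma_{\mathbf n'}]\le1/J.$$

Fix $\mathbf n'$ for which the average over $\mathbf n$ is at most $1/J$. At least one $\mathbf n$ then has distance at most $1/J$. For that pair, Theorem 2 provides a subspace $V$ with $\mathrm d[-\Sigma_{\mathbf n'};\mathbf u_V]\le\kappa/J$. By the triangle inequality,

$$\mathbb E_{\mathbf n}\,\mathrm d[\Sigma_{\mathbf n};\mathbf u_V]\le\gamma:=(\kappa+1)/J.$$

For any random variable $S$ in $\mathbb F_p^b$,

$$\mathrm d[S;\mathbf u_V]=H(S\bmod V)+\tfrac12\big(\nu(V)-H(S)\big).$$

This is at least $\frac12(\nu(V)-H(S))$. It is also at least $\frac12H(S\bmod V)$, because $H(S)\le H(S\bmod V)+\nu(V)$. Moreover, modulo $V$, an independent sum has at least the entropy of its first term. Therefore

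$$\nu(V)\le g_u(L)+2\gamma,\qquad \frac1N\sum_{n=1}^NH(F_n\bmod V\mid U'=u)\le2\gamma.$$

*Bounding the dense combinations.* Once all files are known modulo $V$, each dense combination lies in a known coset of $V$. Thus

$$H(G_\rho\mid U'=u)\le2\gamma N+\rho\,\nu(V)\le\rho\,g_u(L)+4\gamma N.$$

Average over $u$, and use (13) together with $H(G_\rho\mid U)\le r+H(G_\rho\mid U')$. We get

$$H(G_\rho\mid U)\le\rho\,H(\mathbf DF\mid U)+4\gamma N+o(N).$$

The lemma follows, since $4\gamma\le1/(2Q^3)$ and the error term does not depend on $U$. ∎

## Appendix D: Proof of Lemma 3

We prove both inequalities together, taking $\sigma=0$ for (2) and $\sigma=1$ for (3). Let $S(i,j)$ consist of:

- the observations $U(i_0+i,\ a_0+j,\ c_0+\sigma j)$;
- the $m$ values $\mathbf dF$, for $\mathbf d$ in the list of user $k$;
- the cache $Z_k$, if $\sigma=1$.

Put $\varphi(i,j)=H(S(i,j))$. Everything here is a function of $F$, and the list values have entropy at most $m=o(N)$. It therefore suffices to show

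$$\varphi(0,n)-\varphi(n,0)\le6AN/Q+o(N). \tag{14}$$

Define the increments

$$x(i,j)=\varphi(i+1,j)-\varphi(i,j),\qquad z(i,j)=\varphi(i,j+1)-\varphi(i,j).$$

They lie in $[0,A]$ and $[0,A+1]$, respectively. Let $\rho=N/Q^2$.

*One-step comparison.* We claim that, for $j\le2N$,

$$z(i+\rho,j+\rho)\le x(i,j)+1/Q+o(1). \tag{15}$$

The left side is the entropy, given $S(i+\rho,j+\rho)$, of a new listed transmission $X^{\rm l}$, together with a new dense combination $G'$ if $\sigma=1$. By symmetry among list entries, we may assume that in $X^{\rm l}$ user $k$ requests the first entry $\mathbf d$ of its list.

Obtain $S^-(i,j)$ from $S(i,j)$ by deleting $\mathbf dF$ and every listed transmission that uses this entry. Put $W=S^-(i+\rho,j)$. The design of $W$ is independent of $\mathbf d$. So, relative to $W$, the pair $(X^{\rm l},\mathbf dF)$ is distributed as $(X^{\rm f},\mathbf DF)$, where $X^{\rm f}$ is a new fresh transmission and $\mathbf D$ is the demand of user $k$ in it. Consequently

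$$H\big(X^{\rm l}\mid S(i+\rho,j+\rho)\big)\le H(X^{\rm l}\mid W,\mathbf dF)=H(X^{\rm f}\mid W,\mathbf DF). \tag{16}$$

If $\sigma=0$, this already gives $z(i+\rho,j+\rho)\le H(X^{\rm f}\mid W)$.

If $\sigma=1$, then $S(i+\rho,j+\rho)$ contains $W$ and $\rho$ further dense combinations. Successive dense combinations have nonincreasing conditional entropy. Applying Lemma 2 for each design of $W$, with $G_\rho$ denoting $\rho$ new combinations, gives

$$H\big(G'\mid S(i+\rho,j+\rho)\big)\le\frac1\rho H(G_\rho\mid W)\le H(\mathbf DF\mid W)+\frac1Q. \tag{17}$$

In this case $W$ contains $Z_k$, so user $k$ can decode $\mathbf DF$ from $(X^{\rm f},W)$. This is the only use of the decoding requirement. It gives

$$H(\mathbf DF\mid W)+H(X^{\rm f}\mid W,\mathbf DF)=H(X^{\rm f}\mid W).$$

Adding (16) and (17), we conclude that for either value of $\sigma$,

$$z(i+\rho,j+\rho)\le H(X^{\rm f}\mid W)+1/Q. \tag{18}$$

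Now write $W=(S^-(i,j),E)$, where $E$ consists of $\rho$ fresh transmissions. These transmissions and $X^{\rm f}$ are exchangeable, so

$$
\begin{aligned}
\rho\,H(X^{\rm f}\mid W)&\le H\big(E\mid S^-(i,j)\big)\\
&\le H\big(E\mid S(i,j)\big)+H\big(S(i,j)\mid S^-(i,j)\big)\\
&\le\rho\,x(i,j)+1+3AN/m.
\end{aligned}
$$

The last line holds because, on average, $(a_0+j)/m\le3N/m$ transmissions were deleted. Since $1+3AN/m=o(\rho)$, this and (18) prove (15).

*Summing along a path.* Let $P_j=(n-j-1,\,j)$ for $0\le j<n$, and let $\mathbf v=(\rho,\rho)$. For $0\le s<Q$, define

$$
\delta_s=\varphi(s\rho,n+s\rho)-\varphi(n+s\rho,s\rho)=\sum_{j=0}^{n-1}\big[z(P_j+s\mathbf v)-x(P_j+s\mathbf v)\big].
$$

All second coordinates here are at most $2N$. By (15),

$$\delta_s\le\sum_{j=0}^{n-1}\big[z(P_j+s\mathbf v)-z(P_j+(s+1)\mathbf v)\big]+N/Q+o(N).$$

When we sum over $s$, the bracketed terms telescope to at most $(A+1)N$. Hence some $s<Q$ satisfies $\delta_s\le(A+2)N/Q+o(N)$.

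Finally, the bounds on the increments give

$$\delta_0\le\delta_s+(2A+1)s\rho\le\delta_s+(2A+1)N/Q.$$

Thus $\delta_0\le(3A+3)N/Q+o(N)$, which implies (14). ∎

## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014.

[2] K. Wan, D. Tuninetti, and P. Piantanida, "An index coding approach to caching with uncoded cache placement," *IEEE Trans. Inf. Theory*, vol. 66, no. 3, 2020.

[3] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," *IEEE Trans. Inf. Theory*, vol. 64, no. 2, 2018.

[4] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," *IEEE Trans. Inf. Theory*, vol. 65, no. 1, 2019.

[5] Z. Chen, P. Fan, and K. B. Letaief, "Fundamental limits of caching: Improved bounds for users with small buffers," *IET Commun.*, vol. 10, 2016.

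[6] C. Tian and J. Chen, "Caching and delivery via interference elimination," *IEEE Trans. Inf. Theory*, vol. 64, no. 3, 2018.

[7] C. Tian, "Symmetry, outer bounds, and code constructions: A computer-aided investigation on the fundamental limits of caching," *Entropy*, vol. 20, no. 8, 2018.

[8] K. Wan, H. Sun, M. Ji, D. Tuninetti, and G. Caire, "On the optimal load-memory tradeoff of cache-aided scalar linear function retrieval," *IEEE Trans. Inf. Theory*, vol. 67, no. 6, 2021.

[9] Y. Ma and D. Tuninetti, "On coded caching systems with offline users, with and without demand privacy against colluding users," arXiv:2401.06894, 2024.

[10] D. Tuninetti, "Hotplug coded caching: Uncoded versus row-wise coded placements," arXiv:2611.03045, 2026.

[11] D. Tuninetti, "Hotplug coded caching: Embedding the YMA and interference elimination schemes via Reed–Muller codes," arXiv:2611.05772, 2026.

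[12] W. T. Gowers, B. Green, F. Manners, and T. Tao, "On a conjecture of Marton," *Ann. of Math.*, vol. 201, no. 2, pp. 515–549, 2025.

[13] W. T. Gowers, B. Green, F. Manners, and T. Tao, "Marton's conjecture in abelian groups with bounded torsion," *Ann. Fac. Sci. Toulouse Math.*, vol. 35, no. 1, pp. 1–33, 2026; arXiv:2404.02244.

[14] M. Bayati, D. Gamarnik, and P. Tetali, "Combinatorial approach to the interpolation method and scaling limits in sparse random graphs," *Ann. Probab.*, vol. 41, no. 6, 2013.

[15] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, no. 4, 2008.

[16] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Inf. Control*, vol. 36, no. 2, 1978.
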